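# A parabolic window and a short proof of the stability of single-snapshot MUSIC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Liao–Fannjiang stability theorem for MUSIC, including its discrete Ingham inequalities with their stated constants. The new ingredient is a window with parabolic edges. With this window, a single diagonal dominance estimate gives the sharp bounds $L+2-1/q$ and $L+1/q$ for the squared singular values of a Vandermonde matrix with $q$-separated nodes. Earlier proofs of these bounds use the Beurling–Selberg extremal functions or the Montgomery–Vaughan Hilbert inequality. We use only calculus, linear algebra and Poisson summation.

## 1. The theorem and its earlier proofs

Let $\omega_1,\dots,\omega_s\in[0,1)$ be distinct, and put $\Lambda=\{\omega_1,\dots,\omega_s\}+\mathbb Z$. Let $q$ be the least distance between distinct points of $\Lambda$. For $s\ge2$ this is the usual wrap-around separation. Define
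$$
\phi^L(\omega)=(e^{-2\pi ik\omega})_{k=0}^L,\qquad \Phi^L=[\phi^L(\omega_1)\ \cdots\ \phi^L(\omega_s)].
$$
Given nonzero amplitudes $x_j$, the samples $y_k=\sum_jx_je^{-2\pi ik\omega_j}$, $0\le k\le M$, form the Hankel matrix
$$
H=\Phi^LX(\Phi^K)^T,\qquad K=M-L,\quad X=\operatorname{diag}(x_j).
$$
Write $\sigma_1\ge\sigma_2\ge\cdots$ for its singular values, and $x_{\min},x_{\max}$ for the extreme values of $|x_j|$. We observe $H+E$ and put $\varepsilon=\|E\|$. All norms are Euclidean or spectral.

Let $P$ and $\tilde P$ be the orthogonal projections onto the orthogonal complements of the $s$ leading left singular vectors of $H$ and $H+E$, respectively. MUSIC locates the frequencies from the noise-space correlation, whose noiseless and noisy versions are
$$
R(\omega)=\frac{\|P\phi^L(\omega)\|}{\sqrt{L+1}},\qquad \tilde R(\omega)=\frac{\|\tilde P\phi^L(\omega)\|}{\sqrt{L+1}}.
$$
Finally, set
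$$
a_L=\frac2\pi-\frac{2}{\pi L^2q^2}-\frac4L,\qquad b_L=\frac{4\sqrt2}{\pi}+\frac{\sqrt2}{\pi L^2q^2}+\frac{3\sqrt2}{L}.
$$
The gap condition of [LF] is exactly $a_L>0$. The main result of that paper consists of its Theorem 2, Theorem 3 and Corollary 1, which are the three parts below.

**Theorem A (Liao–Fannjiang).**

**(i)** *If $a_L>0$ and $L$ is even, then for all $c\in\mathbb C^s$,*
$$a_L\|c\|^2\le \tfrac1L\|\Phi^Lc\|^2\le b_L\|c\|^2.$$
*For odd $L$ the same holds with $b_L$ replaced by $(1+1/L)b_{L+1}$.*

**(ii)** *If $L\ge s$, $K+1\ge s$ and $\varepsilon<\sigma_s$, then for all $\omega$,*
$$
|\tilde R(\omega)-R(\omega)|\le\|\tilde P-P\|\le\alpha\varepsilon,\qquad \alpha=\frac{4\sigma_1+2\varepsilon}{(\sigma_s-\varepsilon)^2}.
$$
*Moreover, $R(\omega_j)=0$ and*
$$\tilde R(\omega_j)\le \frac{2\varepsilon}{x_{\min}\,\sigma_{\min}(\Phi^K)\sqrt{L+1}}.$$

**(iii)** *Let $L,K$ be even, with $a_L,a_K>0$. Put $\alpha_1=x_{\max}\sqrt{b_Lb_K}$, $\alpha_2=x_{\min}\sqrt{a_La_K}$ and $\tau=\varepsilon/\sqrt{LK}$. Then for all $\omega$,*
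$$
|\tilde R(\omega)-R(\omega)|\le\frac{(4\alpha_1+2\tau)\,\tau}{(\alpha_2-\tau)^2}.
$$

### Previous work

The analytic difficulty lies in (i). The proof in [LF] adapts Ingham's cosine window [I]. It needs Poisson summation, separate estimates of a Riemann-sum error and an aliasing error, a doubling argument, and a distinction between even and odd $L$.

The shortest later treatments that I know rest on one of two substantial results.

* **Extremal functions.** Selberg's majorant gives $\sigma_{\max}^2(\Phi^L)\le L+1/q$, the sharp large sieve inequality (see [Mon]). Moitra [Moi] used Selberg's minorant to obtain $\sigma_{\min}^2(\Phi^L)\ge L-1/q$. A complete proof must construct Beurling's entire function, prove that it majorizes the sign function, compute its excess integral, establish the Fourier support, and then apply Poisson summation.
* **Hilbert's inequality.** Aubel and Bölcskei [AB] improved the lower bound to $L+2-1/q$. They use the periodic form of the Montgomery–Vaughan Hilbert inequality [MV], followed by Cohen's dilation trick.

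These lower bounds do not imply (i). For large $L$ they are weaker than $La_L$ when $Lq$ is fixed between $1$ and $2/(\pi-2)\approx1.75$.

The familiar elementary arguments also fall short of (i). Bombieri's trapezoidal window [B] gives the upper bound $L+1+2/q$. The band-limited minorant built from a single bump (see [KMPO]) works well near $Lq=1$, but its lower bound does not grow linearly with $L$.

For (ii), Wedin's theorem [W] gives the better estimate $2\varepsilon/\sigma_s$. Li and Liao [LL] use this form for MUSIC.

### What is new

We prove the following by one elementary estimate. Here $v_+=\max(v,0)$.

**Theorem B.** *For every integer $L\ge0$ and every $c\in\mathbb C^s$,*
$$
\|\Phi^Lc\|^2\le\Big(L+\frac1q\Big)\|c\|^2.
$$
*If $t=(L+2)q\ge1$, then also*
$$
\|\Phi^Lc\|^2\ge\frac1\gamma\Big(L+2-\frac1q\Big)\|c\|^2,\qquad \gamma=1-\tfrac12(2-t)_+^2\in[\tfrac12,1].
$$

Theorem B contains the bounds of Selberg, Moitra and Aubel–Bölcskei. Because of the factor $1/\gamma$, it also implies (i) over its whole range.

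Inserting a window and bounding the off-diagonal terms in absolute value is an old method [I, B]. What is new, to my knowledge, is that this method gives the sharp constants when the edges of the window are parabolas of length $1/q$. Extremal functions, Hilbert's inequality and the dilation trick then become unnecessary, as do the error estimates, doubling and parity cases in the proof of [LF].

Section 2 proves Theorem B. Section 3 proves the known perturbation bound directly, so that Wedin's theorem is not needed. Section 4 checks that the constants of Theorem A follow.

## 2. The parabolic window

Write
$$f(k)=\sum_jc_je^{-2\pi ik\omega_j},\qquad \hat g(x)=\int_{\mathbb R} g(u)e^{-2\pi ixu}\,du,$$
so that $\|\Phi^Lc\|^2=\sum_{k=0}^L|f(k)|^2$. The edge of our window is
$$
r(u)=(1-qu)_+^2\quad(u\ge0),\qquad \int_0^\infty r=\frac1{3q}.
$$
Let $\rho(u)=-r'(u)=2q(1-qu)$ on $[0,1/q]$, and let $\rho=0$ elsewhere.

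**Lemma 1.** *Let $g$ be continuous, piecewise $C^1$ and compactly supported. Suppose that $g'=\rho_1-\rho_2$, where each $\rho_i$ is a translate of $\rho(u)$ or of $\rho(-u)$. Then*
$$
\Big|\sum_{k\in\mathbb Z}g(k)|f(k)|^2-\|c\|^2\int g\,\Big|\le\frac{\|c\|^2}{3q}.
$$

*Proof.* Put $\theta=\pi x/q$ and
$$S(\theta)=\frac{\sin\theta}{\theta}=\frac12\int_{-1}^1e^{-i\theta v}\,dv.$$
The substitution $qu=(1+v)/2$ gives
$$
\hat\rho(x)=\frac{e^{-i\theta}}2\int_{-1}^1(1-v)e^{-i\theta v}\,dv=e^{-i\theta}\big(S(\theta)-iS'(\theta)\big).
$$
Hence $|\hat\rho|^2=S^2+S'^2$. Differentiating $\theta S=\sin\theta$ twice gives $S''+S=-2S'/\theta$, so
$$
(S^2+S'^2)'=-4S'^2/\theta\le0\qquad(\theta>0).
$$
Thus the even function $|\hat\rho|$ decreases on $(0,\infty)$. At $x=mq$, with $m$ a positive integer, its value is $|S'(\pi m)|=1/(\pi m)$. Since $2\pi ix\,\hat g(x)=\hat\rho_1(x)-\hat\rho_2(x)$, we obtain
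$$
|\hat g(x)|\le\frac{|\hat\rho(x)|}{\pi|x|}\le\frac1{\pi^2m^2q}\qquad\text{whenever }|x|\ge mq. \tag{1}
$$

In particular $\hat g(x)=O(x^{-2})$, so Poisson summation applies:
$$
\sum_{k\in\mathbb Z}g(k)|f(k)|^2=\sum_{j,l}c_j\overline{c_l}\sum_{n\in\mathbb Z}\hat g(\omega_j-\omega_l-n).
$$
The terms with $l=j$ and $n=0$ contribute $\|c\|^2\int g$. Since $|c_jc_l|\le\frac12(|c_j|^2+|c_l|^2)$ and $|\hat g|$ is even, the other terms have total absolute value at most
$$
\sum_j|c_j|^2\sum_{\lambda\in\Lambda\setminus\{\omega_j\}}|\hat g(\omega_j-\lambda)|.
$$
The $m$-th point of $\Lambda$ on either side of $\omega_j$ is at distance at least $mq$. By (1), the inner sum is at most
$$2\sum_{m\ge1}\frac1{\pi^2m^2q}=\frac1{3q}.\qquad\square$$

**Proof of Theorem B.** Assume $\|c\|=1$.

For the upper bound, take $g(u)=r(\operatorname{dist}(u,[0,L]))$. This function is nonnegative and equals $1$ on $[0,L]$. Its derivative is $\rho(-u)-\rho(u-L)$. By Lemma 1,
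$$
\|\Phi^Lc\|^2\le\sum_kg(k)|f(k)|^2\le\Big(L+\frac2{3q}\Big)+\frac1{3q}=L+\frac1q.
$$

For the lower bound, take
$$
g(u)=1-r(u+1)-r(L+1-u)\quad\text{on }[-1,L+1],
$$
and $g=0$ elsewhere. Since $L+2\ge1/q$, this function vanishes at both endpoints, and its derivative is $\rho(u+1)-\rho(L+1-u)$. Convexity of $r$ gives $g\le1-2r\big(\frac{L+2}2\big)=\gamma$. By Lemma 1,
$$
\gamma\|\Phi^Lc\|^2\ge\sum_kg(k)|f(k)|^2\ge\Big(L+2-\frac2{3q}\Big)-\frac1{3q}=L+2-\frac1q.\qquad\square
$$

## 3. The perturbation bound

The first inequality below underlies the estimate of $\tilde R(\omega_j)$ in [LF]. A standard fact about subspaces of equal dimension turns it into the global estimate.

**Lemma 2.** *If $H$ has rank $s$, then for every $E$,*
$$\|\tilde PH\|\le2\varepsilon\qquad\text{and}\qquad\|\tilde P-P\|\le2\varepsilon/\sigma_s.$$

*Proof.* The matrix $H+E$ agrees with $E$ on $\ker H$, which has codimension $s$. By the min–max principle,
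$$\|\tilde P(H+E)\|=\sigma_{s+1}(H+E)\le\varepsilon,$$
where a missing singular value is read as $0$. Hence $\|\tilde PH\|\le2\varepsilon$.

Write $I-P=UU^*$ and $I-\tilde P=\tilde U\tilde U^*$, where $U$ and $\tilde U$ each have $s$ orthonormal columns. Every unit vector in the range of $U$ has the form $Hw$ with $\|w\|\le1/\sigma_s$. Therefore $d:=\|\tilde PU\|\le2\varepsilon/\sigma_s$.

The matrix $C=\tilde U^*U$ is square, so $C^*C$ and $CC^*$ have the same eigenvalues. Thus
$$
\|P\tilde U\|^2=\|I-CC^*\|=\|I-C^*C\|=d^2.
$$
For any $v$, the two terms on the right of
$$(\tilde P-P)v=\tilde P(I-P)v-(I-\tilde P)Pv$$
are orthogonal. Their norms are at most $d\|(I-P)v\|$ and $d\|Pv\|$. By Pythagoras, $\|(\tilde P-P)v\|\le d\|v\|$. $\square$

## 4. Proof of Theorem A

**(i)** The AM–GM inequality gives $\frac1q\le\frac{3L}4+\frac1{3Lq^2}$. Hence, for every $L\ge1$,
$$
L+\frac1q\le\frac{7L}4+\frac1{3Lq^2}\le Lb_L.
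$$
Replacing $L$ by $L+1$ shows that $L+1/q\le(L+1)b_{L+1}$ as well. Theorem B therefore gives both stated upper bounds.

If $a_L>0$, then $t>Lq>1$. We claim that $\gamma(1+1/t)\le\pi/2$. For $t\ge2$ the left side is at most $3/2$. For $1<t<2$, the inequality $2/t\ge2-t/2$ gives
$$
2\gamma\Big(1+\frac1t\Big)=2+3t-t^2-\frac2t\le t\Big(\frac72-t\Big)\le\frac{49}{16}<\pi.
$$
So the lower constant in Theorem B satisfies
$$
\frac{t-1}{\gamma q}\ge\frac2{\pi q}\Big(t-\frac1t\Big)\ge\frac2{\pi q}\Big(Lq-\frac1{Lq}\Big)=La_L+4.
$$

**(ii)** Both Vandermonde matrices have rank $s$. Hence $B=X(\Phi^K)^T$ has full row rank, with $\sigma_{\min}(B)\ge x_{\min}\sigma_{\min}(\Phi^K)$, and $H=\Phi^LB$ has rank $s$. The triangle inequality and Lemma 2 give, for every $E$,
$$
|\tilde R(\omega)-R(\omega)|\le\|\tilde P-P\|\le2\varepsilon/\sigma_s. \tag{2}
$$
When $\varepsilon<\sigma_s$ we have $\alpha\ge4\sigma_1/\sigma_s^2\ge4/\sigma_s$, which proves the first assertion.

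Next, $\phi^L(\omega_j)=HB^\dagger e_j$, where $B^\dagger$ is the pseudoinverse and $e_j$ is the $j$-th coordinate vector. So $R(\omega_j)=0$, and Lemma 2 gives $\|\tilde P\phi^L(\omega_j)\|\le2\varepsilon/\sigma_{\min}(B)$. This proves the second assertion.

**(iii)** The gap conditions give $s\le1/q<\min(L,K)$, so (2) applies. By (i) and the factorization of $H$,
$$
\alpha_2\sqrt{LK}\le\sigma_s\le\sigma_1\le\alpha_1\sqrt{LK}.
$$
Since $R$ and $\tilde R$ take values in $[0,1]$, it follows that
$$|\tilde R(\omega)-R(\omega)|\le\min(1,\,2\tau/\alpha_2).$$
If $\tau<\alpha_2$, the bound claimed in (iii) is at least $4\alpha_1\tau/\alpha_2^2\ge4\tau/\alpha_2$. If $\tau\ge\alpha_2$, it is at least $2$ (and infinite at equality). This proves (iii). $\square$

## 5. Complements

These remarks are not needed for Theorem A.

**Sharpness.** Take $\omega_j=(j-1)/s$, so that $q=1/s$. By discrete Fourier orthogonality, the squared singular values of $\Phi^L$ are
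$$s\cdot\#\{0\le k\le L:\ k\equiv a \pmod s\},\qquad a=0,\dots,s-1.$$
The largest is $L+1/q$ when $s$ divides $L$. The smallest is $L+2-1/q$ when $s$ divides $L+2$. So both bounds of Theorem B are attained. I do not claim that the factor $1/\gamma$ is optimal for $1<t<2$.

**Local minimizers.** Theorem 4 of [LF] is a consequence of (ii). For completeness we repeat their deduction in brief.

Put $Q=R^2$ and $u=\phi^L/\sqrt{L+1}$. The norms $\eta=\|u'\|$ and $\zeta=\|u''\|$ do not depend on $\omega$. The hypotheses of that theorem provide $m,\delta>0$ such that $Q''>m$ on $J=(\omega_j-\delta,\omega_j+\delta)$ and
$$4\alpha(\eta^2+\zeta)\varepsilon<m/2,\qquad 4\alpha\eta\varepsilon<m\delta/2.$$
By (ii), the difference $D=\tilde R^2-Q=u^*(\tilde P-P)u$ satisfies
$$|D'|\le2\alpha\eta\varepsilon<m\delta,\qquad |D''|\le2\alpha(\eta^2+\zeta)\varepsilon<m.$$
So $(\tilde R^2)''>0$ on $J$. Since $Q'(\omega_j)=0$, the derivative $(\tilde R^2)'$ has opposite signs at the ends of $J$. Its zero $\hat\omega_j$ is therefore a strict local minimizer of $\tilde R$. By the mean value theorem, for some $\xi$ between $\omega_j$ and $\hat\omega_j$,
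$$
|\hat\omega_j-\omega_j|\,Q''(\xi)=|Q'(\hat\omega_j)|=|D'(\hat\omega_j)|\le2\alpha\eta\varepsilon.
$$
This is their estimate, with $2$ in place of $4$.
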